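\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amstext,enumerate,times,titlesec,hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\Ek{\mathbb{E}^3(\kappa,\tau)}
\def\Sb{\mathbb{S}^3_\tau}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\zb{\bar z}

\titleformat{\section}{\filcenter\bfseries\large}{\thesection{.}}{0.2cm}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection{.}}{0.15cm}{}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf \LARGE Embedded minimal tori in Berger spheres\\[0.2cm] and the Lawson problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

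\footnote[0]{\emph{Keywords}: minimal tori, Berger spheres, Lawson conjecture, Jacobi fields, Abresch--Rosenberg differential, bifurcation, homogeneous spaces.}

\vspace*{7mm}

\begin{quote}
{\small
\noindent {\bf Abstract}\hspace*{0.1cm}
We show that there are Berger spheres that contain a continuum of pairwise non-congruent embedded minimal tori, each with a finite symmetry group. So neither finiteness nor continuous symmetry of embedded minimal tori passes from the round sphere to the homogeneous ones. The proof combines a bifurcation from invariant tori with a Shiffman type Jacobi field, which we construct and integrate on constant mean curvature tori in the spaces $\Ek$.
}
\end{quote}

\section{Introduction}

The \emph{Berger sphere} $\Sb$, $\tau>0$, is the unit sphere $\S^3\subset\C^2$ with the metric
\begin{equation}\label{eq:berger}
g_\tau=g_1+(\tau^2-1)\,\vartheta\otimes\vartheta ,
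\end{equation}
where $g_1$ is the round metric and $\vartheta$ is the $1$-form dual to the Hopf field $x\mapsto ix$. For $\tau\neq1$ it is the homogeneous space $\mathbb{E}^3(4,\tau)$. Its isometry group is then compact, with identity component $U(2)$.

In the round sphere, embedded tori of constant mean curvature (CMC) are well understood. Brendle \cite{B} proved Lawson's conjecture that the Clifford torus is the only minimal one, up to congruence. Andrews and Li \cite{AL} then proved the conjecture of Pinkall and Sterling \cite{PS} that all of them are rotational.

For $\tau\neq 1$, CMC spheres still behave as in the round case: they are rotational, by the theorem of Abresch and Rosenberg \cite{AR}. The situation for tori is different. Torralbo \cite{T} found rotational embedded minimal tori other than the Clifford torus in some Berger spheres. Further CMC tori were obtained by de Lima, de Lira and Piccione \cite{LLP}, by bifurcation from Clifford tori, and by Manzano \cite{M}, as tubes around horizontal geodesics. Uniqueness therefore fails, and the Lawson problem in $\Sb$ reduces to two natural questions.

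\begin{enumerate}
\item Is every embedded minimal torus in $\Sb$ invariant under a one-parameter group of isometries?
\item Does each $\Sb$ contain only finitely many embedded minimal tori, up to congruence?
\end{enumerate}

We have not found either question settled in the literature. Here we answer both in the negative (see Theorem \ref{th:main} for a more precise statement).

\medskip
{\bf Theorem:} {\em There are arbitrarily large values of $\tau$ for which $\Sb$ contains a smooth one-parameter family of embedded minimal tori that represents uncountably many congruence classes. All these tori have the same area and a finite symmetry group.}
\medskip

The first question only needs a bifurcation argument. The second one is the main point, because bifurcation produces tori in varying metrics and gives no deformation in a fixed one. To deform them we use a Jacobi field that exists on CMC tori in the spaces $\Ek$ (Lemma \ref{lem:jacobi}). We prove that it is always the velocity of a family of CMC tori (Theorem \ref{th:flow}), and that on our tori it is not induced by a Killing field.

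Jacobi fields of this kind go back to Shiffman \cite{S}. Pinkall and Sterling \cite{PS} built a hierarchy of them on CMC tori in $\R^3$, and our formula reduces to the first member of that hierarchy when $\kappa=\tau=0$. Hauswirth \cite{H} extended Shiffman's field to minimal surfaces in product spaces. The idea of integrating such fields into deformations is also known, see \cite{PS} and the work of Meeks, P\'erez and Ros \cite{MPR}. We integrate ours by a finite dimensional reduction, which needs no integrable systems theory.

All the values of $\tau$ that we obtain are larger than $2$. We do not know whether they fill an interval, and we do not classify the embedded minimal tori of any non-round Berger sphere.

Section \ref{sec:jacobi} constructs and integrates the Jacobi field. In Section \ref{sec:inv} we describe a family of invariant minimal tori in $\Sb$ and solve their Jacobi equation. The main theorem is proved in Section \ref{sec:main}.

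\section{A Jacobi field on constant mean curvature tori}\label{sec:jacobi}

Let $\Sigma$ be an oriented surface in $\Ek$, with unit normal $N$, and let $\xi$ be the unit vertical Killing field. In a conformal parameter $z$ the fundamental forms are
$$I=\lambda|dz|^2,\quad \lambda=e^{2\omega},\qquad II=p\,dz^2+\lambda H|dz|^2+\bar p\,d\zb^2 .$$
We set
$$\nu=\langle \xi,N\rangle,\qquad A=\langle\xi,\partial_z\rangle,\qquad \beta=\kappa-4\tau^2,\qquad \eta=H+i\tau .$$
With the orientation conventions of Fern\'andez and Mira \cite{FM}, the following equations hold on every surface (see also \cite[Section 2]{ER}):
\begin{equation}\label{eq:str}
\def\arraystretch{1.7}
\begin{array}{ll}
\omega_{z\zb}=-\frac{\lambda}{4}\big(|\eta|^2+\beta\nu^2\big)+\frac{|p|^2}{\lambda},\qquad &
p_{\zb}=\frac{\lambda}{2}\big(H_z+\beta\nu A\big),\\
A_{\zb}=\frac{\lambda}{2}\,\eta\,\nu, & A_z=2\omega_zA+p\,\nu,\\
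\nu_z=-\bar\eta A-\frac{2}{\lambda}\,p\bar A, & |A|^2=\frac{\lambda}{4}(1-\nu^2).
\end{array}
\end{equation}
From now on $H$ is constant and $\eta\neq0$. Then the Abresch--Rosenberg differential \cite{AR}
\begin{equation}\label{eq:AR}
Q\,dz^2=(2\eta p-\beta A^2)\,dz^2
\end{equation}
is holomorphic. The Jacobi operator $L=\Delta+|II|^2+{\rm Ric}(N)$ satisfies
$$\frac{\lambda}{4}L=\cL:=\partial_z\partial_{\zb}+W,\qquad W=\frac{\lambda}{4}\big(2|\eta|^2+\beta(1-\nu^2)\big)+\frac{2|p|^2}{\lambda},$$
and $L\nu=0$ because $\xi$ is a Killing field.

\begin{lemma}\label{lem:jacobi}
Assume that $Q$ is constant in the conformal parameter $z$. Then
\begin{equation}\label{eq:S}
S=\omega_z+\frac{\beta}{2\eta}\,\nu A
\end{equation}
is a complex valued Jacobi field, that is, $LS=0$.
\end{lemma}

\begin{proof}
As $Q$ is constant, $p_z=\frac{\beta}{\eta}AA_z=\frac{\beta}{\eta}A(2\omega_zA+p\nu)$. We differentiate the first equation in \eqref{eq:str} with respect to $z$, and use this identity and the formula for $p_{\zb}$. This gives
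$$\cL\,\omega_z=\Big(\frac{\lambda\beta}{4}(1-3\nu^2)+\frac{2\beta A^2\bar p}{\eta\lambda}\Big)\omega_z+\beta\nu\Big(-\frac{\lambda}{2}\nu_z+\frac12p\bar A+\frac{|p|^2A}{\eta\lambda}\Big).$$
Since $\cL\nu=0$, we also have $\cL(\nu A)=\nu A_{z\zb}+\nu_zA_{\zb}+\nu_{\zb}A_z$. By \eqref{eq:str},
$$A_{z\zb}=\frac{\lambda\eta}{2}(2\omega_z\nu+\nu_z),\qquad \nu_{\zb}=-\eta\bar A-\frac{2}{\lambda}\bar pA,$$
and therefore
$$\cL(\nu A)=\Big(\frac{\lambda\eta}{2}(3\nu^2-1)-\frac{4A^2\bar p}{\lambda}\Big)\omega_z+\nu\Big(\lambda\eta\,\nu_z-\eta\, p\bar A-\frac{2|p|^2A}{\lambda}\Big).$$
Multiplied by $\beta/(2\eta)$, this is $-\cL\,\omega_z$.
\end{proof}

\subsection{Extension to nearby surfaces}\label{sub:ext}

Let $\Sigma$ be a CMC torus with $Q\not\equiv0$. We write $\Sigma=\C/\Lambda$ with conformal parameter $z=t+iy$, so that $Q$ is a constant $q\neq0$.

For a small function $v$, let $\Sigma_v$ be the normal graph $x\mapsto\exp_x(v(x)N(x))$. Denote by $N_v$ its unit normal, by $\nu_v$ its angle function, and by $H+\cH[v]$ its mean curvature. Thus $\cH[0]=0$ and $D\cH(0)=\frac12L$.

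Formula \eqref{eq:AR}, with the fixed constant $\eta$, defines a quadratic differential $Q_v$ on $\Sigma_v$ for its induced conformal structure, even if $\cH[v]\neq0$. Let $\zeta_v$ be the unique vector field of type $(1,0)$ on $\Sigma_v$ that is close to $\partial_z$ and satisfies $Q_v(\zeta_v,\zeta_v)=q$. Its value at a point depends only on the $2$-jet of $v$ there. We fix a constant $\gamma\in\R$ and define
\begin{equation}\label{eq:cS}
\cS[v]={\rm Im}\Big(\zeta_v\big(\log|\zeta_v|\big)+\frac{\beta}{2\eta}\,\nu_v\langle\xi,\zeta_v\rangle\Big)+\gamma\,\nu_v .
\end{equation}
This is a nonlinear differential operator of third order. On any open set where $\cH[v]=0$, the differential $Q_v$ is holomorphic, so $\zeta_v$ is locally the coordinate field of a conformal parameter in which $Q_v=q$. By Lemma \ref{lem:jacobi}, $\cS[v]$ is a Jacobi field of $\Sigma_v$ on that set.

A variation $v+sh$ has normal velocity $\sigma[v]h$, where $\sigma[v]>0$ depends on the $1$-jet of $v$ and $\sigma[0]=1$. We put
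$$\widetilde\cS[v]=\frac{\cS[v]}{\sigma[v]},\qquad \cR[v]=D\cH(v)\,\widetilde\cS[v].$$
The operator $\cR$ has order at most five. By the previous paragraph, $\cR[v]$ vanishes on every open set where $\cH[v]$ does.

\begin{lemma}\label{lem:ideal}
There are smooth functions $B_{il}$ of a point of $\Sigma$ and a $5$-jet close to zero such that
\begin{equation}\label{eq:ideal}
\cR[v]=\sum_{i+l\leq3}B_{il}[v]\;\partial_t^i\partial_y^l\,\cH[v].
\end{equation}
\end{lemma}

\begin{proof}
By ellipticity, $\partial\cH/\partial v_{tt}\neq0$. Order the derivatives of $v$ by their total order, and then by their order in $t$. The highest derivative in $\partial_t^i\partial_y^l\cH[v]$ is $\partial_t^{i+2}\partial_y^lv$, and its coefficient is $\partial\cH/\partial v_{tt}$. Hence the $21$ functions
$$\partial_t^i\partial_y^l\cH[v]\quad(i+l\leq3),\qquad \partial_y^lv\quad(l\leq5),\qquad \partial_t\partial_y^lv\quad(l\leq4)$$
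are coordinates on the space of $5$-jets near zero, at every point of the compact surface $\Sigma$.

Consider a jet whose first ten coordinates vanish. The ambient metric and $\Sigma$ are real analytic. So the Cauchy--Kovalevskaya theorem gives a local solution of $\cH[v]=0$ with polynomial Cauchy data on a line $t={\rm const}$, chosen to match the other eleven coordinates. This solution has the given jet, and therefore $\cR$ vanishes at that jet. Taylor's formula in the first ten coordinates now gives \eqref{eq:ideal}.
\end{proof}

\subsection{Integration of the Jacobi field}

The operator $L$ may have a large kernel, so a Jacobi field need not come from a deformation. Identity \eqref{eq:ideal} removes this obstruction for $\cS$.

\begin{theorem}\label{th:flow}
Let $\Sigma$ be an immersed torus of constant mean curvature $H$ in $\Ek$, with $H+i\tau\neq0$ and $Q\not\equiv0$. Then there is a smooth family $\Sigma^s$, $|s|<\delta$, of immersed tori of constant mean curvature $H$ in $\Ek$, with $\Sigma^0=\Sigma$, whose normal velocity at $s=0$ is $\cS[0]={\rm Im}\,S+\gamma\nu$.
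\end{theorem}

\begin{proof}
Let $\cK=\ker L$, let $P$ be the $L^2$-orthogonal projection onto $\cK$, and let $P^\perp=1-P$. By the implicit function theorem, for each small $x\in\cK$ there is a unique small $v(x)\in C^{5,\alpha}(\Sigma)$ with
$$Pv(x)=x,\qquad \Phi(x):=\cH[v(x)]\in\cK .$$
It depends smoothly on $x$. Moreover $v(0)=0$, $\Phi(0)=0$, and $Dv(0)$ is the inclusion of $\cK$.

Consider the smooth vector field $Z(x)=P\widetilde\cS[v(x)]$ near the origin of $\cK$, and the function
$$e=\widetilde\cS[v(x)]-Dv(x)Z(x)\in C^{2,\alpha}(\Sigma).$$
Then $Pe=0$ and
\begin{equation}\label{eq:e}
D\cH(v(x))\,e=\cR[v(x)]-D\Phi(x)Z(x).
\end{equation}
By \eqref{eq:ideal}, $\|\cR[v(x)]\|_{C^\alpha}\leq C\|\Phi(x)\|_{C^{3,\alpha}}\leq C|\Phi(x)|$. Here $C$ denotes constants independent of $x$.

We apply $P^\perp$ to \eqref{eq:e}. The last term disappears, since it lies in $\cK$. For small $x$, the operator $P^\perp D\cH(v(x))$ is uniformly invertible from $\cK^\perp\cap C^{2,\alpha}$ to $\cK^\perp\cap C^\alpha$. It follows that $\|e\|_{C^{2,\alpha}}\leq C|\Phi(x)|$. Going back to \eqref{eq:e}, we obtain
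$$|D\Phi(x)Z(x)|\leq C|\Phi(x)|.$$
Let $x(s)$ be the integral curve of $Z$ with $x(0)=0$. By Gronwall's lemma, $\Phi(x(s))\equiv0$. So the surfaces $\Sigma^s=\Sigma_{v(x(s))}$ have mean curvature $H$. Their normal velocity at $s=0$ is $Z(0)=P\cS[0]=\cS[0]$.
\end{proof}

\section{Invariant minimal tori in $\Sb$}\label{sec:inv}

For the rest of the paper $\kappa=4$, $\tau>1$ and $H=0$. We write $b=\tau^2-1$, so that $\beta=-4b$ and $\eta=i\tau$. On $\S^3\setminus\{z_1z_2=0\}$ we use the coordinates
$$(z_1,z_2)=\Big(\sqrt{\tfrac{1+U}{2}}\;e^{i(\phi+\theta)},\ \sqrt{\tfrac{1-U}{2}}\;e^{i(\phi-\theta)}\Big),\qquad |U|<1,$$
where $(\phi,\theta)$ is defined modulo the lattice generated by $(\pi,\pi)$ and $(0,2\pi)$. The metric \eqref{eq:berger} becomes
$$g_\tau=\frac{dU^2}{4(1-U^2)}+(1-U^2)\,d\theta^2+\tau^2(d\phi+U\,d\theta)^2 ,$$
and $\xi=\partial_\phi/\tau$. The Killing fields of $\Sb$ are spanned by $\partial_\phi$ and by $\mathfrak{su}(2)$, which contains $\partial_\theta$. The map
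$$\rho(U,\phi,\theta)=(-U,-\phi,\theta),\qquad\text{that is,}\qquad \rho(z_1,z_2)=(\bar z_2,\bar z_1),$$
is an orientation preserving isometry.

\subsection{The examples}

Given $a\in(0,1)$, put $c=\sqrt{1-a^2}$ and $M=1+ba^2$. Define functions $\psi,\phi,\theta_0$ of $t\in\R$, all vanishing at $t=0$, by
\begin{equation}\label{eq:ode}
\psi'=2\sqrt E,\qquad \phi'=\frac{cE}{\tau(1-U^2)},\qquad \theta_0'=-\frac{c\tau U}{1-U^2},
\end{equation}
where $U=a\sin\psi$ and $E=1+bU^2$. Let $T>0$ be given by $\psi(T)=2\pi$. Then $U$ and $\phi$ are odd and $\theta_0$ is even. The functions $U$ and $\theta_0$ have period $T$, while $E$ has period $T/2$. Consider the map
$$X(t,y)=\big(U(t),\ \phi(t),\ y+\theta_0(t)\big),$$
whose image is invariant under the flow of $\partial_\theta$.

\begin{lemma}\label{lem:data}
The map $X$ is a minimal immersion, conformal in $z=t+iy$, with
\begin{equation}\label{eq:data}
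\lambda=E,\qquad A=\frac{c-i\tau U}{2},\qquad \nu=-\frac{U'}{2E},\qquad Q=-M,\qquad S=\frac{ibc}{\tau}\,\nu .
\end{equation}
Its Jacobi operator is given by
\begin{equation}\label{eq:V}
E\,L=\partial_t^2+\partial_y^2+V(t),\qquad V=8G-4M,\qquad G=M/E .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:ode} we get $U'^2=4E(a^2-U^2)$, $\langle\xi,X_t\rangle=c$ and $\langle\xi,X_y\rangle=\tau U$. Using $E=1-U^2+\tau^2U^2$, we find $\langle X_t,X_y\rangle=0$ and $|X_t|^2=|X_y|^2=E$. This gives $\lambda$ and $A$.

Now $A_{\zb}=-i\tau U'/4$, and by \eqref{eq:str} this equals $\frac E2(H+i\tau)\nu$, where $H$ is the mean curvature function of $X$. Hence $\nu=-U'/(2E)=-a\cos\psi/\sqrt E$ and $H\nu=0$. As $\nu\neq0$ on a dense set, $H=0$. Differentiating, we obtain
$$\nu'=\frac{2MU}{E},\qquad \nu''=-4M\Big(\frac2E-1\Big)\nu .$$
Since $L\nu=0$, this proves \eqref{eq:V}.

By \eqref{eq:str} and \eqref{eq:AR}, $i\tau\nu_z=-(1+b\nu^2)A-Q\bar A/E$. Here $1+b\nu^2=M/E$ and $\nu_z=MU/E$. So $Q\bar A=-M(A+i\tau U)=-M\bar A$, that is, $Q=-M$. Finally, $\omega_z=E'/(4E)=-bU\nu$, and \eqref{eq:S} gives
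$$S=-bU\nu+\frac{ib}{\tau}\,\nu\,(c-i\tau U)=\frac{ibc}{\tau}\,\nu.\qedhere$$
\end{proof}

As $\phi'>0$, the image of $X$ is a graph $U=U(\phi;a)$, which is periodic in $\phi$ with period $\Pi=\phi(T)$. The substitution $\tan\chi=c\tan\psi$ gives
$$\Pi(a,\tau)=\int_0^{2\pi}\frac{c\sqrt E\;d\psi}{2\tau(1-U^2)}=\frac12\int_0^{2\pi}\Big(1-\frac{(1-\tau^{-2})\,c^2}{c^2+a^2\sin^2\chi}\Big)^{1/2}d\chi .$$
Therefore
\begin{equation}\label{eq:period}
\partial_a\Pi>0,\qquad \partial_\tau\Pi<0,\qquad \lim_{a\to0}\Pi=\pi/\tau,\qquad \lim_{a\to1}\Pi=\pi .
\end{equation}

Fix an integer $j\geq2$. By \eqref{eq:period}, for each $\tau>j$ there is a unique $a=a(\tau)$ with $\Pi=\pi/j$. The function $a(\tau)$ is smooth and increasing, and it tends to $0$ as $\tau\to j$. In particular, $M$ increases strictly from $1$ to $\infty$ as $\tau$ runs over $(j,\infty)$.

For this value of $a$, the graph $U=U(\phi;a)$ has period $\pi$ in $\phi$, so it is an embedded minimal torus $\Sigma_\tau\subset\Sb$. The map $X$ identifies $\Sigma_\tau$ with the $(t,y)$-plane modulo the lattice generated by $(jT,\pi)$ and $(0,2\pi)$. The translations $y\mapsto y+{\rm const}$ and $t\mapsto t+T$ are induced by ambient isometries that preserve $N$. The isometry $\rho$ induces $(t,y)\mapsto(-t,y)$ and reverses $N$. Hence the normal graph of $v$ is $\rho$-invariant when $v(-t,y)=-v(t,y)$. We call such functions \emph{odd}.

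\subsection{The Jacobi equation}

A function $f(t)e^{iky}$ is a Jacobi field of $X$ if and only if
\begin{equation}\label{eq:hill}
f''+(V-k^2)f=0 .
\end{equation}
This is a Lam\'e equation, and we solve it by Hermite's method (see \cite[Chapter XXIII]{WW}). The function $G$ takes values in $[1,M]$ and satisfies
$$G'^2=16\,\mathcal P(G),\qquad G''=8\,\mathcal P'(G),\qquad\text{where}\quad \mathcal P(x)=x(x-1)(M-x).$$
Let $F=G-x_k$, with $x_k=1-k^2/4$. Expanding $\mathcal P$ in powers of $F$, we obtain
\begin{equation}\label{eq:hermite}
\tfrac12FF''-\tfrac14F'^2+(V-k^2)F^2=-4\,\mathcal P(x_k).
\end{equation}
For $k=2$ this says that $\sqrt G$ is a positive solution of \eqref{eq:hill}. For $k=1$ we have $F=G-3/4>0$, and the right side of \eqref{eq:hermite} is $C_0^2$, where $C_0=\frac14\sqrt{3(4M-3)}$. So the solutions of \eqref{eq:hill} for $k=1$ are spanned by
\begin{equation}\label{eq:sol}
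\sqrt F\cos\Theta,\qquad f_*=\sqrt F\sin\Theta,\qquad\text{where}\quad \Theta(t)=\int_0^t\frac{C_0}{F}.
\end{equation}
We have $\Theta(t+T/2)=\Theta(t)+\mu$ for a constant $\mu$. Setting $d=1-1/M$ and substituting $\tan\psi=\sqrt{1+3d}\,\tan\chi$, we find
$$\mu=2C_0\int_0^\pi\frac{\sqrt E\;d\psi}{4M-3E}=\frac{\sqrt3}{2}\int_0^\pi\Big(1-\frac{d\cos^2\chi}{1+3d\sin^2\chi}\Big)^{1/2}d\chi .$$
The last expression is strictly decreasing in $d$. It equals $\sqrt3\,\pi/2$ at $d=0$, and $2\arcsin(\sqrt3/2)=2\pi/3$ at $d=1$. Thus, along the family $\Sigma_\tau$, the number $\mu$ decreases strictly from $\sqrt3\,\pi/2$ to $2\pi/3$. Consequently, for each odd integer $m$ with
\begin{equation}\label{eq:m}
\frac{4j}{3}<m<\sqrt3\,j
\end{equation}
there is a unique $\tau_{j,m}>j$ at which $\mu=m\pi/(2j)$. Such an $m$ exists for $j=2$, namely $m=3$, and for every $j\geq6$.

\begin{lemma}\label{lem:kernel}
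For $\tau=\tau_{j,m}$, the odd Jacobi fields of $\Sigma_\tau$ are spanned by $f_*(t)\cos y$ and $f_*(t)\sin y$. For $\tau\neq\tau_{j,m}$ close to $\tau_{j,m}$ there are no nonzero odd Jacobi fields. The Morse index of $\Sigma_\tau$ on odd functions changes by $2$ as $\tau$ crosses $\tau_{j,m}$.
\end{lemma}

\begin{proof}
An odd function on $\Sigma_\tau$ has an expansion $\sum_{k\in\mathbb Z}f_k(t)e^{iky}$, where $f_k$ is odd and $f_k(t+jT)=(-1)^kf_k(t)$. The second variation of area splits into these modes. We examine them in turn.

\begin{enumerate}[a)]
\item Let $|k|\geq2$. Since $\sqrt G$ solves \eqref{eq:hill} for $k=2$,
$$\int_0^{jT}|f'|^2+(k^2-V)|f|^2=\int_0^{jT}G\,\big|(f/\sqrt G)'\big|^2+(k^2-4)|f|^2 .$$
This is positive for every nonzero odd $f$.

\item Let $k=0$. Varying $a$ with $\tau$ fixed produces the odd Jacobi field $\langle\partial_U,N\rangle\,\partial_aU(\phi;a)$. Its first factor is periodic and never zero. The second one satisfies
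$$\partial_aU(\phi+\Pi;a)-\partial_aU(\phi;a)=-\partial_a\Pi\;\partial_\phi U(\phi;a),$$
so it is unbounded by \eqref{eq:period}. As the odd solutions of \eqref{eq:hill} form a line, none of them is periodic, except zero. Hence this mode is nondegenerate for all $\tau>j$, and its index is constant.

\item Let $k=\pm1$. The conditions on $f_k$ amount to the boundary conditions $f(0)=0$, $f'(jT/2)=0$ on $[0,jT/2]$. We have $F'(jT/2)=0$ and $\Theta(jT/2)=j\mu$. So $f_*$ satisfies these conditions exactly when $j\mu$ is an odd multiple of $\pi/2$. By Sturm's oscillation theorem, the number of negative eigenvalues is the number of odd positive integers $m'$ with $m'\pi/2<j\mu$.
\end{enumerate}
The lemma follows, because $\mu$ is strictly monotone in $\tau$.
\end{proof}

\subsection{The linearization of $\cS$}

We now apply Section \ref{sub:ext} to $\Sigma_\tau$, with $q=-M$ and $\gamma=-bc/\tau$. We denote the resulting operator \eqref{eq:cS} by $\cS_\tau$. By \eqref{eq:data}, $\cS_\tau[0]=0$. Let $D$ be the linearization of $\cS_\tau$ at $v=0$. By the symmetries of $\Sigma_\tau$, the coefficients of $D$ are $T$-periodic functions of $t$ alone.

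\begin{lemma}\label{lem:D}
There are $T$-periodic complex functions $\mathfrak a,\mathfrak b$, with $\mathfrak a\not\equiv0$, such that
$$D\big(fe^{iy}\big)=(\mathfrak a f'+\mathfrak b f)\,e^{iy}$$
for every solution $f$ of \eqref{eq:hill} with $k=1$.
\end{lemma}

\begin{proof}
We first find the third order part of $D$. Under the normal variation $v$, the metric and the normal change by terms of order at most one in $v$. Modulo such terms, $II$ changes by the Hessian of $v$. So, modulo such terms, $Q$ changes by $2i\tau v_{zz}$, the field $\zeta$ by $(i\tau v_{zz}/M)\,\partial_z$, and $\log|\zeta|$ by
$${\rm Re}\Big(\frac{i\tau v_{zz}}{M}\Big)=\frac{\tau}{2M}\,v_{ty}.$$
By \eqref{eq:cS}, it follows that
$$D=-\frac{\tau}{4M}\,\partial_t\partial_y^2+(\text{terms of order at most two}).$$

Let $k$ be any real number and let $f$ solve \eqref{eq:hill}. Eliminating $f''$, we get $D(fe^{iky})=(\mathfrak a_kf'+\mathfrak b_kf)e^{iky}$, with $T$-periodic coefficients and
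\begin{equation}\label{eq:ak}
\mathfrak a_k=\frac{\tau}{4M}\,k^2+u_1(t)\,k+u_0(t)
\end{equation}
for some functions $u_0,u_1$ independent of $k$.

Identity \eqref{eq:ideal} holds pointwise on jets. Since $\cS_\tau[0]=0$ and $\cH[0]=0$, its linearization at $v=0$ reads
$$L(Dv)=\sum_{i+l\leq3}B_{il}[0]\,\partial_t^i\partial_y^l(Lv).$$
So $D$ maps local Jacobi fields to Jacobi fields. Therefore $\mathfrak a_kf'+\mathfrak b_kf$ solves \eqref{eq:hill} whenever $f$ does. This means that
$$\mathfrak a_k''+2\mathfrak b_k'=0,\qquad \mathfrak b_k''+2(k^2-V)\mathfrak a_k'-V'\mathfrak a_k=0,$$
and hence $\mathfrak a_k'''=4(k^2-V)\mathfrak a_k'-2V'\mathfrak a_k$ for all $k\in\R$. We insert \eqref{eq:ak} and compare the coefficients of $k^3$ and $k^2$. This gives $u_1'=0$ and $u_0'=\tau V'/(8M)$. As $V$ is not constant, neither is $\mathfrak a=\mathfrak a_1$.
\end{proof}

\section{Families of embedded minimal tori}\label{sec:main}

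Fix $j\geq 2$ and an odd $m$ as in \eqref{eq:m}, and write $\tau_*=\tau_{j,m}$ and $v_*=f_*(t)\cos y$. Using $(t/T,y)$ as coordinates, we identify all the tori $\Sigma_\tau$ with one fixed torus.

\begin{lemma}\label{lem:bif}
For each small $r>0$ there are a number $\tau(r)$ and an odd function $v_r$ such that the normal graph $\Sigma(r)$ of $v_r$ over $\Sigma_{\tau(r)}$ is an embedded minimal torus in $\S^3_{\tau(r)}$. As $r\to0$, we have $\tau(r)\to\tau_*$ and $v_r/r\to v_*$ in $C^{3,\alpha}$.
\end{lemma}

\begin{proof}
Let $\cA(\tau,v)$ be the $g_\tau$-area of the normal graph of $v$ over $\Sigma_\tau$. It is invariant under $\rho$ and under translations in $y$. In particular, its gradient at an odd function is odd. So its critical points among odd functions are minimal surfaces.

Let $\cK_*$ be the plane spanned by $f_*\cos y$ and $f_*\sin y$ for $\tau=\tau_*$, and let $\cK_*^\perp$ be its orthogonal complement among odd $C^{3,\alpha}$ functions. We use the Lyapunov--Schmidt reduction. By Lemma \ref{lem:kernel}, for $\tau$ near $\tau_*$ and small $x\in\cK_*$, there is a unique small $w(\tau,x)\in\cK_*^\perp$ such that $\cA(\tau,\cdot)$ is critical at $x+w(\tau,x)$ in the directions of $\cK_*^\perp$. The map $w$ is smooth, with $w(\tau,0)=0$ and $D_xw(\tau_*,0)=0$. Each critical point $x$ of
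$$\cA_0(\tau,x)=\cA\big(\tau,x+w(\tau,x)\big)$$
gives a critical point $x+w(\tau,x)$ of $\cA(\tau,\cdot)$.

Translations in $y$ act on $\cK_*$ by rotations, so $\cA_0$ is a radial function of $x$. Hence, for $r\neq0$, the point $rv_*$ is critical if and only if
$$\Gamma(\tau,r):=\frac1r\,\frac{\partial}{\partial r}\cA_0(\tau,rv_*)=0 .$$
The function $\Gamma$ extends smoothly to $r=0$, and the Hessian of $\cA_0(\tau,\cdot)$ at the origin is $\Gamma(\tau,0)$ times a positive definite form.

The Morse index of $\Sigma_\tau$ on odd functions is the index of this Hessian plus the index on $\cK_*^\perp$. The latter is constant near $\tau_*$. By Lemma \ref{lem:kernel}, $\Gamma(\tau,0)$ is nonzero for $\tau\neq\tau_*$ near $\tau_*$, and it changes sign at $\tau_*$. By the intermediate value theorem, for each small $r>0$ there is $\tau(r)$ with $\Gamma(\tau(r),r)=0$, and necessarily $\tau(r)\to\tau_*$.

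We take $v_r=rv_*+w(\tau(r),rv_*)=rv_*+o(r)$. Its graph is embedded because it is $C^1$-close to $\Sigma_{\tau_*}$.
\end{proof}

Let $Y_1=\partial_\theta$ and $Y_2=\partial_\phi$, and let $Y_3,Y_4$ span the off-diagonal part of $\mathfrak{su}(2)$. These four fields are a basis of the Killing fields of $\Sb$, for every $\tau\neq1$.

\begin{lemma}\label{lem:indep}
For small $r>0$, the five functions $\cS_{\tau(r)}[v_r]$, $\langle Y_1,N\rangle,\dots,\langle Y_4,N\rangle$ on $\Sigma(r)$ are linearly independent.
\end{lemma}

\begin{proof}
The functions $\cS_\tau[v]$ and $\langle Y_1,N_v\rangle=-\sigma[v]\,v_y$ vanish at $v=0$ for every $\tau$. So, by Lemma \ref{lem:bif},
$$\frac1r\,\cS_{\tau(r)}[v_r]\to Dv_*,\qquad \frac1r\,\langle Y_1,N\rangle\to-\partial_yv_*$$
uniformly as $r\to0$. The other three functions converge to their counterparts on $\Sigma_{\tau_*}$. It suffices to prove that the five limits are independent.

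As functions of $y$, the first two limits contain only the Fourier modes $\pm1$. The function $\langle Y_2,N\rangle=\tau_*\nu\not\equiv0$ contains only the mode $0$. The flow of $\partial_\theta$ rotates the plane spanned by $Y_3,Y_4$ with angular speed $2$, so $\langle Y_3,N\rangle$ and $\langle Y_4,N\rangle$ contain only the modes $\pm2$. These last two functions are independent. Otherwise, by this rotation, all of $\mathfrak{su}(2)$ would be tangent to $\Sigma_{\tau_*}$, whereas $SU(2)$ acts transitively on $\S^3$.

It remains to consider a relation $c_1Dv_*+c_2\,\partial_yv_*=0$. By Lemma \ref{lem:D}, its $e^{iy}$ component is
\begin{equation}\label{eq:first}
c_1\mathfrak a\,f_*'+(c_1\mathfrak b+ic_2)f_*=0 .
\end{equation}
The coefficients are $T$-periodic, so $f_*(t+T)=\sqrt F\sin(\Theta+2\mu)$ also solves \eqref{eq:first}. The Wronskian of these two solutions is the constant $\pm C_0\sin2\mu$. It is not zero, because $4\pi/3<2\mu<\sqrt3\,\pi$. So both coefficients in \eqref{eq:first} vanish identically. As $\mathfrak a\not\equiv0$, we get $c_1=0$, and then $c_2=0$.
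\end{proof}

We can now prove the main result. Since $\tau_{j,m}>j$ and $j$ can be arbitrarily large, it contains the theorem stated in the introduction.

\begin{theorem}\label{th:main}
Let $j\geq2$, and let $m$ be an odd integer with $4j/3<m<\sqrt3\,j$. Every neighborhood of $\tau_{j,m}$ contains a value of $\tau$ for which $\Sb$ has a smooth family $\{\Sigma^s:|s|\leq\delta\}$ of embedded minimal tori with the following properties:
\begin{enumerate}[i)]
\item all the tori $\Sigma^s$ have the same area;
\item the group of isometries of $\Sb$ that preserve $\Sigma^s$ is finite, for every $s$;
\item each $\Sigma^s$ is congruent to only finitely many members of the family.
\end{enumerate}
In particular, $\Sb$ contains uncountably many pairwise non-congruent embedded minimal tori.
\end{theorem}

\begin{proof}
Take $r>0$ small, and let $\tau=\tau(r)$ and $\Sigma=\Sigma(r)$. Since $\Sigma$ is minimal, $\zeta_{v_r}$ is a holomorphic vector field without zeros on it. So $\zeta_{v_r}=\partial_z$ for a global conformal parameter $z$ of $\Sigma$, in which $Q$ is a nonzero constant. In this parameter, $\cS_\tau[v_r]={\rm Im}\,S+\gamma\nu$.

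By Theorem \ref{th:flow}, there is a smooth family of minimal tori $\Sigma^s$ in $\Sb$ with $\Sigma^0=\Sigma$, whose normal velocity $h_s$ satisfies $h_0=\cS_\tau[v_r]$. We choose $\delta>0$ so small that, for $|s|\leq\delta$, the torus $\Sigma^s$ is embedded and the functions
\begin{equation}\label{eq:five}
h_s,\ \langle Y_1,N\rangle,\ \dots,\ \langle Y_4,N\rangle
\end{equation}
on $\Sigma^s$ are linearly independent. This is possible by Lemma \ref{lem:indep}.

Property i) follows from the first variation formula. The stabilizer of $\Sigma^s$ is a closed subgroup of the compact isometry group of $\Sb$. Its Lie algebra is trivial, since no nonzero Killing field is tangent to $\Sigma^s$. This proves ii).

Suppose that iii) fails. Then there are parameters $s_n\to s_\infty$, with $s_n\neq s_\infty$, such that all the $\Sigma^{s_n}$ are congruent. As the isometry group is compact, after passing to a subsequence we have $\Sigma^{s_n}=\exp(Z_n)\,\Sigma^{s_\infty}$ for some Killing fields $Z_n\to0$. We write both sides as normal graphs over $\Sigma^{s_\infty}$ and obtain
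$$(s_n-s_\infty)\,h_{s_\infty}-\langle Z_n,N\rangle=o\big(|s_n-s_\infty|+|Z_n|\big).$$
Dividing by $|s_n-s_\infty|+|Z_n|$ and passing to a convergent subsequence gives a nontrivial linear relation among the functions \eqref{eq:five}. This contradiction proves iii).
\end{proof}

\end{document}
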